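\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prb}{\mathbb P}

\title{A Simple Deterministic Algorithm for Promise Graph Coloring in Adversarial Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit promise graph coloring in insertion-only streams with adversarial edge order. Thoumi recently showed that one pass and $O(n^{3/2}\log(n/\varepsilon)\log n)$ bits suffice to tell $\chi(G)\le3$ from $\chi(G)>6$ with error probability $\varepsilon$. We give a simpler proof of this theorem. Our algorithm repeats two rules: group $\lceil\sqrt n\rceil$ vertices that have a common neighbor, and break any cycle that alternates between two groups. It is deterministic, uses $O(n^{3/2}\log n)$ bits, and outputs a proper $6$-coloring of every $3$-colorable graph.

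As a consequence, for $6\le Q\le n$, a randomized one-pass algorithm can tell $\chi(G)\le3$ from $\chi(G)>Q$ with $O((n/Q)^{3/2}\log^{7/2}n)$ bits.
\end{abstract}

\section{Introduction}

The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the least number of colors that can be given to its vertices so that adjacent vertices are colored differently. In promise coloring, we only need to separate graphs of small chromatic number from graphs of much larger chromatic number.

Assadi, Sundaresan, and Yazdanyar~\cite{ASY} considered this problem in the graph streaming model~\cite{FKMSZ}, where the edges arrive one at a time and the resource to be saved is memory. They asked whether a constant coloring gap can be decided in truly subquadratic space when the order of the edges is adversarial.

Thoumi~\cite[Theorem~4]{Thoumi} answered this for $3$-colorable graphs. For every $n\ge2$ and $0<\varepsilon<1$, his one-pass algorithm separates $\chi(G)\le3$ from $\chi(G)>6$ with probability at least $1-\varepsilon$, using
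\[
  O\bigl(n^{3/2}\log(n/\varepsilon)\log n\bigr)
\]
bits. It samples a set of anchor vertices and groups each vertex by the first anchor seen among its neighbors. Edges at vertices that are still waiting for an anchor go to a capped buffer, whose overflow probability has to be bounded. The other edges go to spanning forests, one for each pair of groups and one inside each group. The forests inside groups require a parity test and an early rejection step.

In Section~\ref{sec:six}, we prove this theorem with no error and with $O(n^{3/2}\log n)$ bits. We keep three ideas from~\cite{Thoumi}: forests between pairs of groups, odd replacement paths, and the use of ordered pairs of distinct colors as the six final colors. The change is in the groups. We form them greedily from the stored edges, as in Wigderson's offline coloring algorithm~\cite{Wigderson}, and we give each of them exactly $\lceil\sqrt n\rceil$ vertices. This has three effects.
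\begin{itemize}[itemsep=2pt]
\item No vertex ever keeps many ungrouped neighbors. The sampling, the overflow case, and the probabilistic analysis therefore disappear.
\item Groups are so small that all edges inside them can be stored. The forests inside groups, the parity test, and the early rejection therefore disappear.
\item All we use about a group is that a proper $3$-coloring of $G$ omits a color on it. No anchors or anchor edges need to be recorded.
\end{itemize}

In Section~\ref{sec:Q}, we run the algorithm on random vertex samples, following~\cite{ASY,Thoumi}, to separate $\chi(G)\le3$ from $\chi(G)>Q$. This recovers~\cite[Theorem~10]{Thoumi} with $\log^{7/2}n$ in place of $\log^5n$. Neither section relies on a result of~\cite{ASY} or~\cite{Thoumi}. The space lower bound in~\cite{Thoumi} is a separate result, which we do not revisit.

\section{Preliminaries}

We let $[r]=\{1,\ldots,r\}$, and $\log$ has base two.

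\subsection{Graphs and colorings}

Graphs are simple and undirected. The input graph $G$ has vertex set $V=[n]$, and $G[S]$ is its subgraph induced by $S\subseteq V$. A coloring is \emph{proper} on a graph if the two ends of each edge get different colors.

For a graph $H$ and disjoint vertex sets $A$ and $B$, let $H[A,B]$ be the bipartite graph on $A\cup B$ formed by the edges of $H$ with one end in $A$ and the other in $B$. Any path in $H[A,B]$ from $A$ to $B$ is \emph{odd}, meaning that it has an odd number of edges. A graph without cycles has fewer edges than vertices.

\subsection{Promise graph coloring in streams}

An algorithm knows $n$ and reads the edges of $G$ once, in an arbitrary order. We bound its worst-case memory in bits and, as in~\cite{Thoumi}, place no limit on its running time. It \emph{distinguishes} $\chi(G)\le3$ from $\chi(G)>Q$ if it answers YES in the first case and NO in the second. A randomized algorithm may draw uniform integers from $[m]$ for any $m\le n$, independently of the stream.

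\section{\texorpdfstring{$\chi(G)\le3$ vs $\chi(G)>6$}{3 vs 6} Coloring}\label{sec:six}

\begin{theorem}\label{thm:main}
For every $n\ge2$, there is a deterministic one-pass algorithm using $O(n^{3/2}\log n)$ bits that, on every graph $G$ and every edge order, either outputs a proper $6$-coloring of $G$ or correctly reports that $\chi(G)>3$. In particular, it distinguishes
\[
  \chi(G)\le3\qquad\text{from}\qquad\chi(G)>6 .
\]
\end{theorem}

Since $\log(n/\varepsilon)>1$ for all $n\ge2$ and $0<\varepsilon<1$, this contains~\cite[Theorem~4]{Thoumi}.

The plan is to label each vertex with its own color and a color that is absent from its group. An edge between two groups can then cause trouble only if the same color is absent from both. In that case just two colors remain, and a spanning forest enforces all edges between the two groups.

\medskip
\noindent\textbf{Construction.}
Let $s=\lceil\sqrt n\rceil$. Store a subgraph $H$ of $G$ on $V$ and a family of disjoint $s$-element vertex sets, called \emph{groups}. At the start there are no edges and no groups. Add each arriving edge to $H$, and then apply the following rules until neither applies.
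\begin{enumerate}[label=\textbf{Rule \arabic*.},leftmargin=*,itemsep=2pt]
\item If some vertex has at least $s$ ungrouped neighbors in $H$, make $s$ of these neighbors a new group.
\item If $H[A,B]$ has a cycle for two distinct groups $A$ and $B$, delete one edge of this cycle from $H$.
\end{enumerate}
Each application lowers the number of ungrouped vertices or the number of edges, so the process stops. A group never changes once it is formed.

When the stream ends, call a map $D:V\to[3]$ \emph{good} if it is proper on $H$ and uses at most two colors on each group. Try all maps $D$. If one is good, answer YES and output the coloring of Lemma~\ref{lem:six}. Otherwise answer NO.

\begin{lemma}[Odd replacement paths]\label{lem:path}
If an edge $uv$ of $G$ is missing from the final graph $H$, then $u\in A$ and $v\in B$ for distinct groups $A$ and $B$, and $H[A,B]$ contains an odd path from $u$ to $v$.
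\end{lemma}

\begin{proof}
The edge was deleted by Rule~2 from some $H[A,B]$, where it connected $u\in A$ to $v\in B$. Since the groups are disjoint, $H[A,B]$ only ever loses an edge that lies on one of its own cycles. Such a deletion disconnects no pair of vertices. Hence $u$ and $v$ are still joined by a path in $H[A,B]$, and this path is odd.
\end{proof}

\begin{lemma}\label{lem:six}
From a good map $D$ and the groups, one can compute a proper $6$-coloring of $G$.
\end{lemma}

\begin{proof}
For each $v$, let $M(v)$ be the least color in $[3]$ that $D$ does not use on the group of $v$, or on $\{v\}$ if $v$ is ungrouped. Give $v$ the color
\[
  \bigl(D(v),M(v)\bigr).
\]
As $D(v)\ne M(v)$, at most six pairs occur.

Let $uv$ be an edge of $G$ with $M(u)=M(v)$. We must show that $D(u)\ne D(v)$. This is clear if $uv$ is in $H$. Otherwise take the odd path of Lemma~\ref{lem:path}. It stays in the groups of $u$ and $v$, and the color $M(u)$ is absent from both. So $D$ alternates between the other two colors along the path, and its ends get different colors.
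\end{proof}

\begin{lemma}\label{lem:complete}
Every proper $3$-coloring of $G$ is good.
\end{lemma}

\begin{proof}
It is proper on $H\subseteq G$. By Rule~1, the vertices of a group have a common neighbor in $G$, and none of them has the color of that neighbor.
\end{proof}

\subsection{Space Complexity}

\begin{lemma}\label{lem:size}
When neither rule applies, $H$ has at most $3ns$ edges.
\end{lemma}

\begin{proof}
Each vertex has fewer than $s$ ungrouped neighbors in $H$, because Rule~1 does not apply, and it has fewer than $s$ neighbors in its own group. So at most $2ns$ edges have an ungrouped end or lie inside a group.

Each remaining edge lies in $H[A,B]$ for distinct groups $A$ and $B$. This graph has no cycle, because Rule~2 does not apply, so it has fewer than $2s$ edges. There are at most $n/s\le s$ groups. Hence at most $\binom s2\cdot 2s$ edges remain, and more precisely at most $\frac12(n/s)^2\cdot2s=n^2/s\le ns$.
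\end{proof}

Thus $H$ never has more than $3ns+1$ edges. Its edge list and one group label per vertex take $O(n^{3/2}\log n)$ bits. Counting neighbors, finding a cycle by graph search, and trying the maps $D$ one at a time all fit in $O(n\log n)$ further bits.

A YES answer comes with a proper $6$-coloring by Lemma~\ref{lem:six}, and a NO answer implies $\chi(G)>3$ by Lemma~\ref{lem:complete}. This proves Theorem~\ref{thm:main}.\qed

\section{\texorpdfstring{$\chi(G)\le3$ vs $\chi(G)>Q$}{3 vs Q}}\label{sec:Q}

For integers $6\le Q\le n$, put
\[
  t=\lfloor Q/6\rfloor,\qquad \alpha=\frac{\ln n}{t},\qquad k=\min\{n,\lceil4\alpha n\rceil\}.
\]
Since $t\ge Q/12$, we have $k=O((n/Q)\log n)$. The next lemma is a fixed-size variant of the vertex-sampling lemma of Assadi et al.~\cite[Lemma~8.2]{ASY}. Its proof begins with the standard greedy covering argument.

\begin{lemma}\label{lem:sample}
If $\chi(G)>Q$ and $S$ is a uniformly random $k$-element subset of $V$, then
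\[
  \Prb\bigl[\chi(G[S])\le6\bigr]\le\frac12 .
\]
\end{lemma}

\begin{proof}
If $k=n$, the probability is zero. So assume that $4\alpha n\le k<n$.

Suppose that every nonempty $U\subseteq V$ had a subset of size at least $\alpha|U|$ inducing a $6$-colorable graph. Starting from $V$, repeatedly remove such a subset. After $t$ rounds, at most $n(1-\alpha)^t<ne^{-\alpha t}=1$ vertices would be left, giving $\chi(G)\le6t\le Q$. Hence there is a nonempty $U$ in which every subset inducing a $6$-colorable graph has size less than $\alpha|U|$. Taking a single vertex shows that $\alpha|U|>1$.

The hypergeometric variable $X=|S\cap U|$ has mean $\mu=k|U|/n\ge4\alpha|U|>4$ and variance at most $\mu$. If $\chi(G[S])\le6$, then $X<\alpha|U|\le\mu/4$. By Chebyshev's inequality, this has probability at most $16/(9\mu)<1/2$.
\end{proof}

\begin{theorem}\label{thm:Q}
Fix $c\ge1$. For all integers $6\le Q\le n$, a randomized one-pass algorithm distinguishes $\chi(G)\le3$ from $\chi(G)>Q$ using
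\[
  O\bigl((n/Q)^{3/2}\log^{7/2}n\bigr)
\]
bits. It never errs in the first case, and it errs with probability at most $n^{-c}$ in the second.
\end{theorem}

\begin{proof}
Before the stream, draw $R=\lceil c\log n\rceil$ independent uniform $k$-element sets $S_1,\ldots,S_R\subseteq V$. Run the algorithm of Theorem~\ref{thm:main} on all the graphs $G[S_i]$ in parallel, and answer NO exactly when some run does.

\smallskip
\noindent\textbf{Correctness.}
If $\chi(G)\le3$, every run answers YES. If $\chi(G)>Q$, each run answers YES with probability at most $1/2$ by Lemma~\ref{lem:sample}. All of them do so with probability at most $2^{-R}\le n^{-c}$.

\smallskip
\noindent\textbf{Space complexity.}
A set $S_i$ can be drawn and stored in $O(k\log n)$ bits by choosing its elements one at a time among those not yet chosen. Each run uses $O(k^{3/2}\log n)$ bits. The total is $O(Rk^{3/2}\log n)$, which is the stated bound.
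\end{proof}

\begin{corollary}
Fix $c\ge1$. For all large $n$, one pass and $O(n\log^{7/2}n)$ bits suffice to distinguish $\chi(G)\le3$ from $\chi(G)>\lceil n^{1/3}\rceil$ with error probability at most $n^{-c}$.
\end{corollary}

\end{document}
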